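# Floquet states and ground quasienergy splitting in kicked double-well system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quartic double well with periodic kicks $\epsilon x$ is studied analytically. For every kick strength, and all periods outside a set of Hausdorff dimension zero, we prove that the quasienergy spectrum is pure point and the energy stays bounded. For deep wells and most periods we then prove a formula for the splitting of the exact ground doublet. It has no fitted parameter, holds to all orders in the anharmonicity, and is uniform from exponentially weak kicks to kicks of any fixed strength.

## Introduction

A periodic force can speed up tunneling in a double well by orders of magnitude, or stop it [1, 2]. Both effects show up in the splitting $\Delta\eta$ of the ground quasienergy doublet, which is usually computed from a truncated Floquet matrix or a two-level model.

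For kicks of strength $\epsilon$ and frequency $\nu=2\pi/T$, Kuvshinov, Kuzmin and Piatrou [3] used chaotic instantons to obtain the phenomenological formula
$$\Delta\eta=\Delta_0(1+k\epsilon\nu),\tag{1}$$
where $\Delta_0$ is the unperturbed splitting and $k$ is fitted. They later traced the linear growth to the mean tilt produced by the kicks and found $\Delta\eta\approx x_0\epsilon\nu/\pi$, with $\pm x_0$ the minima [4]. That derivation assumes weak kicks and a short period, and has no error estimate.

Neither work shows that the two levels exist. Infinitely many quasienergies are folded into one zone, so convergence of truncated calculations is a real question [5]. For drives that are smooth in time and weak, pure point spectrum is known [6, 7], and perturbation series are known to be asymptotic to true eigenvalues when the drive is also bounded [8]. For kicks there are results on finite-rank perturbations [9], the weakly kicked rotor [10], and a tight-binding version of the rotor at all couplings [11]. None of these covers the unbounded kick $\epsilon x$.

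In this paper we prove that the Floquet states exist at every kick strength (Theorem 1) and compute the splitting of the two with least mean energy (Theorem 2). The result has the form familiar from kicked two-level systems,
$$\cos\frac{T\Delta\eta}{2}=\cos\frac{T\Delta_0}{2}\,\cos\Phi ,$$
but it is proved for the full system, with $\Phi$ determined to all orders.

Several ideas are borrowed. Invariant curves confine the classical forced quartic oscillator [12], and such curves act as barriers in quantum dynamics [13]. Resonances between distant blocks are excluded by moving a parameter, as in localization theory [10, 11]. Eigenvalue velocities were used to pass from approximate to true eigenfunctions in [14].

## 1. Barriers in kicked double-well potential

The Hamiltonian of [3] is $p^2/2m+a_0x^4-a_2x^2+\epsilon x\sum_n\delta(t-nT)$. We choose units in which $\hbar$, $m$ and the frequency $2\sqrt{a_2/m}$ equal one. Up to a constant, the unperturbed part is
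$$H_0=\frac{p^2}{2}+\frac{g^2}{8}\,(x^2-g^{-2})^2,\qquad g^2=\frac{2}{3S},$$
where $S$ is the instanton action. The one-period operator is
$$U=DK,\qquad D=e^{-iTH_0},\quad K=e^{-i\epsilon x}.$$
A Floquet state satisfies $U\psi=e^{-iT\eta}\psi$. Its mean energy is $\langle\psi,H_0\psi\rangle$.

Let $H_0\varphi_n=E_n\varphi_n$ and $\hat n\varphi_n=n\varphi_n$ for $n\ge0$, so that $\Delta_0=E_1-E_0$. Let $\Pi_{a,b}$ project on the levels $a\le n<b$, and put $\Pi_b=\Pi_{0,b}$.

Fix any $g_0,\epsilon_0>0$ and a compact interval $J\subset(0,\infty)$. Estimates in Sections 1 and 2 are uniform for
$$g\le g_0,\qquad|\epsilon|\le\epsilon_0,\qquad T\in J,\qquad N\ge N_0\,g^{-12},$$
with $N_0$ large. To study levels $n\sim N$, put $h=1/N$ and $x=\ell y$, where $\ell=(N/g)^{1/3}=O(N^{13/36})$. Then
$$H_0=\Lambda P,\qquad P=-\tfrac12h^2\partial_y^2+\tfrac18(y^2-\mu)^2,\qquad \Lambda=g^{2/3}N^{4/3},\quad\mu=(g^2N)^{-2/3}\ll1 .$$

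We use two standard results.

**(A) Bohr–Sommerfeld rule** [15]. On a compact range of energies whose level sets are single regular closed curves, the eigenvalues of $P$ solve $\mathcal S(E)=2\pi h(n+\frac12)+O(h^\infty)$. Here $\mathcal S$ has a complete expansion in $h$, smooth in $E$ and $\mu$, that starts with the classical action. Absorbing the remainder, on any fixed range $cN\le n\le N/c$ we have exactly
$$E_n=\mathcal E(n):=\Lambda f(hn).\tag{2}$$
All derivatives of $f$ are uniformly bounded, and $f(s)$ is $C^2$-close to a positive multiple of $s^{4/3}$.

**(B) Semiclassical calculus** [16]. Let $\Psi$ be the class of Weyl $h$-quantizations of symbols that are uniformly bounded with all derivatives.

- These operators are uniformly bounded, and $\Psi$ is closed under products and under $h^{-1}[\cdot,\cdot]$.
- For $\chi\in C_c^\infty$, $\chi(P)\in\Psi$. Up to a rapidly decreasing $O(h^\infty)$ term, its symbol is supported where the classical energy lies in $\operatorname{supp}\chi$.
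- Products of operators with separated supports are $O(h^\infty)$.
- For self-adjoint $G\in\Psi$ and bounded $t$, conjugation by $e^{itG/h}$ preserves $\Psi$ (Egorov's theorem).

For a projection $\Pi'$ on a range of levels, define the truncation $U[\Pi']=De^{-i\epsilon\Pi'x\Pi'}$.

**Lemma 1.** *(i) Let $\Pi=\Pi_{aN,bN}$ and $\Pi'=\Pi_{a'N,b'N}$, with fixed $a<b<b'$ and either $0<a'<a$ or $a'=a=0$. Then $(1-\Pi')x\Pi$, $(U-U[\Pi'])\Pi$ and $\Pi(U-U[\Pi'])$ are $O(N^{-\infty})$.*

*(ii) Let $B=N^{1/36}$. There are operators $Y_k=Y_{-k}^*$, uniformly in $\Psi$, with $[\hat n,Y_k]=kY_k$, such that $X=\ell\sum_{|k|\le B}Y_k$ is a finite matrix and $(x-X)\Pi_{N/2,2N}=O(N^{-\infty})$.*

*Proof.* (i) By (2) we can choose cutoffs with $\chi(P)\Pi=\Pi$, $\chi'(P)\Pi'=\chi'(P)$, and $\chi'=1$ near $\operatorname{supp}\chi$. For $|s|\le\epsilon_0$, conjugation by $e^{-isx}$ translates symbols by $s\ell h=o(1)$. Hence (B) gives
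$$(1-\Pi')x^je^{-isx}\Pi=O(N^{-\infty}),\qquad j=0,1 .$$
Since $\|\Pi'x\|=O(\ell)$, also $(x-\Pi'x\Pi')e^{-isx}\Pi=O(N^{-\infty})$. Duhamel's formula and its adjoint give the claims on $U$.

(ii) Take a real $\zeta\in C_c^\infty(0,\infty)$ equal to 1 on $[\frac14,3]$. By (2), $\zeta(h\hat n)$ is a smooth cutoff function of $P$. Thus $Y=\zeta(h\hat n)\,y\,\zeta(h\hat n)\in\Psi$, and $(x-\ell Y)\Pi_{N/2,2N}=O(N^{-\infty})$ by (i).

On the levels where $Y$ acts, $h\hat n$ coincides with a self-adjoint element of $\Psi$. By Egorov's theorem, $e^{it\hat n}Ye^{-it\hat n}$ is a smooth $2\pi$-periodic family in $\Psi$. Its Fourier coefficients $Y_k$ decay faster than any power of $k$. ∎

We now build an almost conserved operator that separates low levels from high ones. It plays the part of an invariant curve with golden rotation number.

**Lemma 2.** *For every $M$ there is an operator $A_N=\Pi_N+W$, with $W=\Pi_{N,2N}W\Pi_{N,2N}$, such that $\|W\|\le C_M$ and $\|[U,A_N]\|\le C_MN^{-M}$.*

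*Proof.* We may assume $N$ large in terms of $M$. Put $L=N^{1/2}$.

*Position of the barrier.* On $[1.4N,1.6N]$ the function $T\mathcal E'$ changes by an amount of order $(g^2N)^{1/3}$, which exceeds $2\pi$. Choose a real $n_*$ there with $T\mathcal E'(n_*)\equiv\pi(\sqrt5-1)$ modulo $2\pi$. Define
$$\delta_k(n)=e^{iT(\mathcal E(n)-\mathcal E(n-k))}-1 .$$
Let $|n-n_*|\le2L$ and $0<|k|\le CB$. The phase equals $kT\mathcal E'(n_*)+O(BLN^{-2/3})$, and this error is $o(1/B)$. The Diophantine property of the golden mean gives $|\delta_k|\ge c/B$. Also $\delta_k^{(j)}=O((BN^{-2/3})^j)$ for $j\ge1$. Since $B^2N^{-2/3}\le1/L$,
$$(1/\delta_k)^{(j)}=O(BL^{-j}),\qquad j\ge0.\tag{3}$$

*Terms.* A term of size $\rho$ and shift $k$ is an operator $\phi(\hat n)G$ with $G\in\Psi$ and $[\hat n,G]=kG$, where $\phi$ is supported in $|n-n_*|\le2L$ and $\phi^{(j)}=O(\rho L^{-j})$. Its norm is $O(\rho)$. We have
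$$[Y_l,\phi(\hat n)G]=\big(\phi(\hat n-l)-\phi(\hat n)\big)Y_lG+h\,\phi(\hat n)\cdot h^{-1}[Y_l,G].$$
So $\operatorname{ad}_X=[X,\cdot]$ turns a term of size $\rho$ into $O(B)$ terms of size $\rho\ell B/L$. Supports and shifts move by at most $B$, which is much less than $L$. Moreover,
$$D^*\phi(\hat n)GD-\phi(\hat n)G=\delta_k(\hat n)\phi(\hat n)G .$$

*Recursion.* Let $A^{(0)}$ be a smooth function of $\hat n$ that falls from 1 to 0 on $[n_*-L,n_*+L]$, with derivatives $O(L^{-j})$. Then $\operatorname{ad}_X$ acts on it as on a term of size 1. To solve $e^{-i\epsilon X}Ae^{i\epsilon X}=D^*AD$ in powers of $\epsilon$, we need
$$D^*A^{(j)}D-A^{(j)}=R_j:=\sum_{l=1}^j\frac{(-i)^l}{l!}\operatorname{ad}_X^lA^{(j-l)}.\tag{4}$$
We show below that $R_j$ has zero diagonal. We can therefore solve (4) by dropping the terms of shift 0 and dividing the others by $\delta_k$.

By (3) and induction, $A^{(j)}$ is a sum of $O(B^j)$ terms of size $(\ell B^2/L)^j$ and shift at most $jB$. Since $\ell B^3/L=O(N^{-1/18})$,
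$$\|\operatorname{ad}_X^lA^{(j)}\|=O(N^{-(j+l)/18}).\tag{5}$$

*The diagonal of $R_j$ vanishes.* Put $V=De^{-i\epsilon X}$ and $A=\sum_{l<j}\epsilon^lA^{(l)}$. By the earlier equations,
$$VAV^*-A=\epsilon^jDR_jD^*+O(\epsilon^{j+1}).$$
As $A$ has finite rank, $\operatorname{tr}V^l(VAV^*-A)=0$ for every integer $l$. Hence $\operatorname{tr}D^lR_j=0$ for all $l$, which proves the claim if the entries of $D$ are distinct. This algebraic recursion also makes sense for all nearby diagonal unitaries $D$ and is continuous in $D$. The general case follows by continuity.

*Conclusion.* Put $A_N=\sum_{j<q}\epsilon^jA^{(j)}$ and
$$\mathcal A(s)=\sum_{j+l<q}\frac{(-is)^l\epsilon^j}{l!}\operatorname{ad}_X^lA^{(j)} .$$
Then $\mathcal A(0)=A_N$, and $\mathcal A(\epsilon)=D^*A_ND$ by (4). By (5), $\mathcal A'+i[X,\mathcal A]=O(N^{-q/18})$.

The operator $\mathcal A(s)$ is $\Pi_N$ plus a bounded matrix on the levels in $[N,2N)$. Lemma 1 and the band structure of $X$ give $[x-X,\mathcal A]=O(N^{-\infty})$. Integrating the derivative of $e^{isx}\mathcal A(s)e^{-isx}$ from 0 to $\epsilon$, we get $U^*A_NU-A_N=O(N^{-q/18})$. Take $q\ge18M$. ∎

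## 2. Quasienergy spectrum

Regard $U^{\rm in}=U[\Pi_{3N}]$ and $U^{\rm out}=U[\Pi_{4N,65N}]$ as finite unitary matrices on their ranges of levels. Let $d_N(T)$ be the distance between their spectra.

**Lemma 3.** *(i) For every $M$ and every Borel function $\Gamma$ with $|\Gamma|\le1$,*
$$\|\Pi_{16N,32N}\,\Gamma(U)\,\Pi_N\|\le C_MN^{-M}/d_N(T).$$
*(ii) For $d\le1$, the set $\{T\in J:d_N(T)<d\}$ is covered by $O(N^4)$ intervals of length $O(d)$.*

*Proof.* (i) The operator $A_{32N}-A_{8N}$ acts within the levels $[8N,64N)$ and is the identity on $[16N,32N)$. Put $Z=(A_{32N}-A_{8N})\Gamma(U)A_N$. Lemmas 1 and 2 give
$$U^{\rm out}Z-ZU^{\rm in}=O(N^{-M-1}).$$
In the eigenbases of the two matrices, each entry of $Z$ is therefore $O(N^{-M-1}/d_N)$. There are $O(N^2)$ entries, so $\|Z\|=O(N^{-M}/d_N)$. The operator in the statement equals $\Pi_{16N,32N}Z\Pi_N$.

(ii) The eigenvalues $e^{-i\vartheta(T)}$ of a truncation can be chosen analytic in $T$. Since $\partial_TU[\Pi']=-iH_0U[\Pi']$, the corresponding unit eigenvector $w$ satisfies
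$$\vartheta'=\langle w,H_0w\rangle.\tag{6}$$
Thus each difference $\vartheta^{\rm out}-\vartheta^{\rm in}$ has derivative between $E_{4N}-E_{3N}\ge1$ and $CN^{4/3}$. There are $O(N^2)$ differences, and each passes $O(N^{4/3})$ multiples of $2\pi$. ∎

**Theorem 1.** *Let $g>0$ and $\epsilon\in\mathbb R$ be arbitrary. For all $T>0$ outside a set of Hausdorff dimension zero, $U$ has an orthonormal basis of Schwartz eigenfunctions, and for every $\alpha\ge0$*
$$\sup_{t\in\mathbb Z}\|(1+H_0)^\alpha U^t\psi\|\le C_\alpha\|(1+H_0)^\alpha\psi\| .$$

*Proof.* Call $T$ regular if, for some $a$, $d_N(T)\ge N^{-a}$ for all large dyadic $N$. By Lemma 3(ii), the other periods form a set of dimension at most $4/a$ for every $a$, hence of dimension zero.

For regular $T$, split $\Gamma(U)$ into blocks between the levels $[2^l,2^{l+1})$ and $[2^j,2^{j+1})$, adding level 0 to the first block. By Lemma 3(i) and its adjoint, blocks with $|j-l|\ge5$ are $O(2^{-M\max(j,l)})$ for every $M$. The other blocks have norm at most 1 and connect comparable energies. So $\Gamma(U)$ is bounded on the domain of $(1+H_0)^\alpha$, uniformly in $\Gamma$.

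Taking $\Gamma(z)=z^t$ gives the inequality. The orbit of each $\varphi_n$ is then precompact, so the spectrum is pure point [17]. Taking for $\Gamma$ the indicator of an eigenvalue shows that Schwartz functions are dense in each eigenspace. ∎

## 3. Ground quasienergy splitting

We first construct approximate Floquet states in each well, using the moving frame of the forced oscillator and Floquet perturbation theory [18]. For $\sigma=\pm1$ put $x=\sigma/g+u$. Then, exactly,
$$H_0=H_{\rm osc}+\tfrac12\sigma gu^3+\tfrac18g^2u^4,\qquad H_{\rm osc}=\tfrac12(p^2+u^2),\qquad K=e^{-i\sigma\epsilon/g}e^{-i\epsilon u}.$$
The kicked harmonic oscillator has the periodic orbit
$$\xi(t)=-\epsilon\,\frac{\cos(t-T/2)}{2\sin(T/2)},\qquad0\le t\le T .$$
The displacement $\mathcal D(t)=\exp i(\dot\xi u-\xi p)$ satisfies $e^{-i\epsilon u}\mathcal D(T)=e^{-i\epsilon\xi(0)/2}\mathcal D(0)$. In the frame $\mathcal D(t)$ the kick reduces to a phase, $H_{\rm osc}$ is unchanged, and $u$ becomes $u+\xi$ in the anharmonic terms.

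Start from the oscillator state $\chi_0=|r\rangle$, with $\chi_{-1}=0$. For $j=1,\dots,q$ solve
$$\Big(i\partial_t-H_{\rm osc}+r+\tfrac12\Big)\chi_j=\tfrac12(u+\xi)^3\chi_{j-1}+\tfrac18(u+\xi)^4\chi_{j-2}-\sum_{l=1}^jc_l\,\chi_{j-l}\tag{7}$$
with $\chi_j(T)=\chi_j(0)$ and $\langle r|\chi_j(0)\rangle=0$.

Only states $|r'\rangle$ with $|r'-r|\le3j$ occur. The components with $r'\ne r$ are uniquely determined if $e^{ikT}\ne1$ for $1\le k\le3q$. The component $r$ is solvable for exactly one number $c_j$, which is a polynomial in $\epsilon$. Reflection of $u$ shows that $c_j$ is odd in $\epsilon$ when $j$ is odd.

Let $v_{r,\sigma}$ be the normalization of $\mathcal D(T)\sum_{j\le q}(\sigma g)^j\chi_j(0)$, and put
$$\theta_{r,\sigma}=\frac{\sigma\epsilon}{g}-\frac{\epsilon^2}{4}\cot\frac T2+T\Big(r+\frac12+\sum_{j=1}^q(\sigma g)^jc_j\Big).$$
Duhamel's formula gives
$$(U-e^{-i\theta_{r,\sigma}})v_{r,\sigma}=O(g^{q+1}).\tag{8}$$
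Unitarity of $U$ then forces the $c_j$ to be real. Directly from the definition,
$$\langle v_{r,\sigma},H_0v_{r,\sigma}\rangle=r+e+O(g),\qquad e=\frac12+\frac{\epsilon^2}{8\sin^2(T/2)} .$$

Define $\Phi_q=\frac12(\theta_{0,+}-\theta_{0,-})$. For $r=0$, equation (7) gives $Tc_1=\frac12\int_0^T(\xi^3+\frac32\xi)\,dt$. The integrals are
$$\int_0^T\xi\,dt=-\epsilon,\qquad\int_0^T\xi^3dt=-\frac{\epsilon^3}{4\sin^2(T/2)}+\frac{\epsilon^3}{12}.$$
Therefore
$$\Phi_q=\frac{\epsilon}{g}-g\left[\frac{3\epsilon}{4}+\frac{\epsilon^3}{24}\left(\frac{3}{\sin^2(T/2)}-1\right)\right]+O(|\epsilon|g^3),\tag{9}$$
and (7) supplies all further terms.

Let $\phi_\pm=(\varphi_0\pm\varphi_1)/\sqrt2$ be the unperturbed states in the right and left well.

**Theorem 2.** *Fix $\epsilon_0>0$, an integer $M\ge1$, and $T_0>0$ with $T_0/2\pi$ irrational. There is an interval $J$ around $T_0$ with the following property. For all small $g$ and all $|\epsilon|\le\epsilon_0$, statements (a)–(c) hold for $T\in J$ outside a set of measure $O(g^M)$. This set depends on $g$ and $\epsilon$, but the constants do not.*

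*(a) $U$ has an orthonormal eigenbasis in which two states have mean energy $e+O(g)$ and all others have mean energy at least $e+\frac12$.*

*(b) The quasienergies of these two states, suitably ordered and chosen modulo $\nu$, differ by*
$$\boxed{\;\Delta\eta=\frac{2\Theta}{T}+O(|\epsilon|g^M),\qquad\Theta=\arccos\Big(\cos\frac{T\Delta_0}{2}\,\cos\Phi_M\Big).\;}\tag{10}$$

*(c) If $|\Phi_M|\le1$, then*
$$\Delta\eta=\sqrt{\Delta_0^2+(\nu\Phi_M/\pi)^2}\;\big(1+O(g^M)\big),\tag{11}$$
$$\sup_{t\in\mathbb Z}\|1_{x<0}\,U^t\phi_+\|\le\frac{\sin(T\Delta_0/2)}{\sin\Theta}+O(|\epsilon|+g^M).\tag{12}$$

The error in (10) is proportional to $\epsilon$. The formula therefore stays accurate when $\epsilon$ is as small as the exponentially small $\Delta_0$.

*Proof.* **Step 1: choices.** Start with a closed interval around $T_0$ on which $\sin(T/2)\neq0$. Let $e_*$ be the maximum of $e$ there for $|\epsilon|\le\epsilon_0$.

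We use the harmonic approximation [19]. As $g\to0$, $E_{2k}$ and $E_{2k+1}$ tend to $k+\frac12$, and the range of $\Pi_{2k}$ approaches the span of the first $k$ oscillator states of both wells. It has the following consequence.

> (G) For every $E$ there is $r(E)$ such that, for small $g$, a unit vector $w$ has $\langle w,H_0w\rangle\ge E$ whenever its projection on the $v_{r,\sigma}$ with $r\le r(E)$ has norm at most $\frac14$.

Indeed, $v_{r,\sigma}=\mathcal D(T)|r\rangle+O(g)$, the vectors $\mathcal D(T)|r\rangle$ form a basis, and the displacements are bounded. Choose $k\ge4E/3$. For $r(E)$ large, every unit vector in the range of $\Pi_{2k}$ is within $\frac14$ of the span of these $v_{r,\sigma}$. Then $\|\Pi_{2k}w\|\le\frac12$, so $\langle w,H_0w\rangle\ge\frac34E_{2k}\ge E$.

Put $r_0=r(e_*+1)$ and $r_1=\max\{r_0,r(e_*+r_0+2)\}$. Let $N$ be the least dyadic number above $N_0g^{-12}$, and put $R=\lceil N^3g^{-M}\rceil$. The order $q$ is taken large last. We then shrink $J$ so that $e^{ikT}\ne1$ on $J$ for $1\le k\le\max(3q,r_1)$.

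Call a quantity *negligible* if it is $O(g^\kappa)$ with $\kappa\to\infty$ as $q\to\infty$. Write $\doteq$ for equality up to such a quantity. Square roots and multiplication by fixed powers of $N$ or $R$ preserve negligibility. By the interpolation inequality
$$\|\rho'\|_\infty\le C\big(\|\rho\|_\infty+\|\rho\|_\infty^{1/2}\|\rho''\|_\infty^{1/2}\big),\tag{13}$$
a negligible function with $\rho''=O(g^{-2})$ has a negligible derivative.

Write $a=(r,\sigma)$, with $r\le r_1$. Apply (13) to the remainder in (8) as a function of $T$, and pair the derivative with $v_a$. This gives
$$\theta_a'\doteq\langle v_a,H_0v_a\rangle=r+e+O(g).\tag{14}$$

The $v_a$ are orthonormal up to negligible errors. Within one well this follows from (8), since their phases are separated. For opposite wells it follows from Gaussian decay. Also, each $\|H_0^jv_a\|$ is bounded uniformly in $g$, so $v_a\doteq\Pi_Nv_a$. In Steps 2–4 we replace the $v_a$ by an orthonormal family in the range of $\Pi_N$, at negligible cost.

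**Step 2: exceptional periods.** We remove three sets, each of measure $O(g^M)$.

First, remove $T$ if $d_{N'}(T)<N'^{-M-4}$ for some dyadic $N'\ge N$. Lemma 3(ii) bounds the measure. The remaining periods are regular, and summing Lemma 3(i) over $N'$ gives
$$(1+H_0)(1-\Pi_{16N})\,\Gamma(U)\,\Pi_N\doteq0\qquad\text{uniformly for }|\Gamma|\le1.\tag{15}$$

Second, remove $T$ if $|e^{-i\theta_{r,\sigma}}-e^{-i\theta_{r',\sigma'}}|<g^M$ for some $r\ne r'$. By (14) the phase difference has derivative $r-r'+O(g)$, which bounds the measure.

The third set deals with all other levels. Work on the range of $\Pi_{32N}$, with $\hat U=U[\Pi_{32N}]$ and $Q=1-\sum_a|v_a\rangle\langle v_a|$. Fix $\theta=\theta_{r,\sigma}$ with $r\le r_0$. Put
$$F(\vartheta)=\Big|\frac1R\sum_{k=0}^{R-1}e^{ik\vartheta}\Big|^2,$$
and let $\mathcal F\ge0$ act as $F(\vartheta-\theta)$ on the eigenspace of $\hat U$ with eigenvalue $e^{-i\vartheta}$.

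The periodic function $F$ has mean $1/R$. So for any real $C^1$ function $\vartheta(T)$,
$$\Big|\int_JF(\vartheta)\,\vartheta'\,dT\Big|\le\frac{2\pi+|J|\sup|\vartheta'|}{R}.\tag{16}$$
By (6), $\operatorname{tr}\mathcal F(H_0-\theta')$ is the sum of $F(\vartheta-\theta)(\vartheta-\theta)'$ over the $32N$ eigenphases of $\hat U$. Its integral is therefore $O(N^3/R)$.

On the other hand, $\mathcal Fv_a\doteq F(\theta_a-\theta)v_a$ by (8) and Lemma 1. With (14), this gives
$$\operatorname{tr}\mathcal F(H_0-\theta')\doteq\sum_aF(\theta_a-\theta)(\theta_a-\theta)'+\operatorname{tr}\big[Q\mathcal FQ\,(H_0-\theta')Q\big].$$
The sum integrates to $O(1/R)$ by (16). By (G), $Q(H_0-\theta')Q\ge Q$, so the last trace is at least $\operatorname{tr}Q\mathcal FQ$. Hence $\int_J\operatorname{tr}Q\mathcal FQ\,dT=O(g^M)$. After removing a set of measure $O(g^M)$ we have, for each of the finitely many $\theta$,
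$$Q\mathcal FQ\le\tfrac12.\tag{17}$$

**Step 3: spectral projections almost preserve each doublet.** Let $\mathbb E(I)$ be the spectral projection of $U$ on a Borel set $I$. Put $w=\mathbb E(I)v_{r,\sigma}$ with $r\le r_0$, and $\theta=\theta_{r,\sigma}$.

By (8), $(U-e^{-i\theta})w\doteq0$. By (15), $w\doteq\hat w:=\Pi_{16N}w$. Lemma 1 then gives $(\hat U-e^{-i\theta})\hat w\doteq0$.

Since $[\hat U,Q]\doteq0$ and $F(0)=1$, we get $\mathcal FQ\hat w\doteq Q\hat w$. So $Q\hat w\doteq0$ by (17). The components of $\hat w$ along $v_{r',\sigma'}$ with $r'\ne r$ are negligible by the second exclusion.

Thus the projection $\mathcal P$ on $v_{r,+},v_{r,-}$ satisfies
$$\|(1-\mathcal P)\mathbb E(I)\mathcal P\|\le\delta\quad\text{for all }I,$$
with $\delta$ negligible.

**Step 4: true Floquet states.** The $2\times2$ matrices $\mathsf e(I)=\mathcal P\mathbb E(I)\mathcal P$ obey $0\le\mathsf e-\mathsf e^2\le\delta^2$. Their eigenvalues lie within $2\delta^2$ of 0 or 1. So the measure $\operatorname{tr}\mathsf e$, which is pure point with total mass 2, takes values within $4\delta^2$ of integers.

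Its atoms of mass at most $4\delta^2$ have total mass at most $4\delta^2$, because their partial sums cannot jump to a neighborhood of 1. Consequently the matrices $\mathsf e(\{\lambda\})$ have altogether exactly two eigenvalues near 1.

Let $y_1,y_2$ be the corresponding unit eigenvectors, belonging to $\lambda_1,\lambda_2$. Choose them orthogonal if $\lambda_1=\lambda_2$. Normalizing $\mathbb E(\{\lambda_j\})y_j$ gives orthonormal Floquet states $\psi_j\doteq y_j$. By (15), $H_0\psi_j\doteq H_0y_j$, so their mean energy is $r+e+O(g)$.

Do this for every $r\le r_0$. States with different $r$ have different eigenvalues by the second exclusion, so they are orthogonal. Complete them to an eigenbasis. By (G), the added states have mean energy at least $e_*+1$. This proves (a).

**Step 5: the splitting.** Return to the original $v_{0,\pm}(\epsilon)$, and let $\psi_1,\psi_2$ be the states with $r=0$.

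At $\epsilon=0$ the solution of (7) is static, and $v_{0,\pm}(0)$ are mirror-image approximate eigenvectors of $H_0$. The two lowest levels are separated from the rest by a gap close to 1. Hence, with suitable signs of $\varphi_0,\varphi_1$,
$$v_{0,\pm}(0)\doteq\phi_\pm,\qquad TE_0\doteq TE_1\doteq\theta_{0,\pm}(0).$$

Let $\bar\theta=\frac12(\theta_{0,+}+\theta_{0,-})$, and let $\tau_j$ be the Pauli matrices. Define
$$z_\pm=v_{0,\pm}(\epsilon)-v_{0,\pm}(0)+\phi_\pm,\qquad\mathsf U=e^{-i\beta}\,e^{iT\Delta_0\tau_1/2}\,e^{-i\Phi_q\tau_3},$$
where $\beta=\bar\theta(\epsilon)-\bar\theta(0)+\frac T2(E_0+E_1)$.

With the row $\mathbf z=(z_+,z_-)$, put $\rho(\epsilon)=U\mathbf z-\mathbf z\mathsf U$. It is negligible by (8), it vanishes exactly at $\epsilon=0$, and $\partial_\epsilon^2\rho=O(g^{-2})$. By (13), $\rho(\epsilon)=O(|\epsilon|g^M)$.

Let $b_1,b_2$ be orthonormal eigenvectors of $\mathsf U$, with eigenvalues $\mu_1,\mu_2$. The matrix $C_{jl}=\langle\psi_j,\mathbf zb_l\rangle$ is unitary up to a negligible error. Pairing $\rho\,b_l$ with $\psi_j$ gives
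$$(\lambda_j-\mu_l)\,C_{jl}=O(|\epsilon|g^M).\tag{18}$$
After relabeling, $|C_{11}|,|C_{22}|\ge\frac12$. So $\lambda_j=\mu_j+O(|\epsilon|g^M)$.

The matrix $e^{i\beta}\mathsf U$ has determinant 1 and trace $2\cos(T\Delta_0/2)\cos\Phi_q$. The angle $\Theta$ is 1-Lipschitz in $\Phi$, and $\Phi_q-\Phi_M=O(|\epsilon|g^{M+1})$. This proves (b).

Now let $|\Phi_M|\le1$. The function $\Theta^2-(T\Delta_0/2)^2-\Phi_M^2$ is even and analytic in $\Delta_0$ and $\Phi_M$, and vanishes when either does. It is therefore $O(\Delta_0^2\Phi_M^2)$. Since $|\Phi_M|$ is of order $|\epsilon|/g$, formula (11) follows.

Inequality (12) is trivial for $\epsilon=0$. Otherwise $|\mu_1-\mu_2|\ge c|\epsilon|/g$, and (18) gives $C_{12},C_{21}=O(g^M)$. So $\mathbf zb_j$ equals $\psi_j$ up to a phase and an error $O(g^M)$. For all $t$,
$$U^tz_+=\sum_j\lambda_j^t\,\overline{(b_j)_+}\;\mathbf zb_j+O(g^M).$$
The coefficient of $z_-$ has modulus at most
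$$2|(b_1)_+(b_1)_-|=\frac{\sin(T\Delta_0/2)}{\sin\Theta}+O(g^M).$$
Finally, $z_+=\phi_++O(|\epsilon|)$ and $1_{x<0}z_+\doteq0$. This proves (12). ∎

## 4. Comparison with the phenomenological formula

The unperturbed splitting is $\Delta_0=2\sqrt{6S/\pi}\,e^{-S}(1+o(1))$ [20], so every quantity in (10) is known. In [3] the states are ordered by $\langle H_0+\epsilon x/T\rangle$ instead of $\langle H_0\rangle$. Since $|\langle x\rangle|\le1/g+\sqrt{8\langle H_0\rangle}$, both rules select the same doublet when $|\epsilon|/(gT)\le\frac1{10}$ and $g$ is small.

For $\Delta_0\ll\nu|\epsilon|/g\ll1$, formulas (9) and (11) reproduce the linear law (1) and determine its constant:
$$k=\frac{1}{\pi g\,\Delta_0}\Big(1-\frac34g^2+O(g^4)\Big).$$
The leading term is the slope found in [4]. At the value $g=\frac14$ used there, the correction is about 4.7%. This is comparable to the 6% discrepancy that [4] reports against its numerical data. The comparison is only indicative, because our constants are not explicit.

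Outside this range, (1) fails in three ways.

1. The splitting (10) is even in $\epsilon$. Where $k\epsilon\nu=1$ it is asymptotic to $\sqrt2\,\Delta_0$, while (1) gives $2\Delta_0$.
2. It is not a function of $\epsilon\nu$ alone. The cubic term in (9) depends on $\sin(T/2)$, and reduces to that of the static tilt of [4] only as $T\to0$.
3. Its growth does not mean enhanced tunneling. By (12), in the linear regime the probability of finding the particle in the other well is small at all times.

## Conclusions

The kicked double well has a complete set of Floquet states and bounded energy at every kick strength, for all periods outside a set of dimension zero. For deep wells and most periods, the splitting of the exact ground doublet is given by (10). This formula has no free parameter and covers the crossover from tunneling to the linear regime. Any bounded range of periods is covered, up to arbitrarily small measure, by finitely many of the intervals $J$. The fraction of periods at which (10) fails therefore tends to zero with $g$.

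Two questions remain open. The proofs do not certify any individual period, and Theorem 2 does not treat resonant ones such as $T=4\pi$, which was used in [3]. Also, when $\Phi_M$ is close to a nonzero multiple of $\pi$, the two levels meet again modulo $\nu$. There the error in (10) exceeds $\Delta_0$, so the exponentially small gap and any effect of chaos on it are not resolved.

## References

1. W. A. Lin, L. E. Ballentine, Phys. Rev. Lett. **65**, 2927 (1990).
2. F. Grossmann, T. Dittrich, P. Jung, P. Hänggi, Phys. Rev. Lett. **67**, 516 (1991); M. Grifoni, P. Hänggi, Phys. Rep. **304**, 229 (1998).
3. V. I. Kuvshinov, A. V. Kuzmin, V. A. Piatrou, arXiv:0801.1886.
4. V. I. Kuvshinov, A. V. Kuzmin, V. A. Piatrou, arXiv:1107.0554.
5. D. W. Hone, R. Ketzmerick, W. Kohn, Phys. Rev. A **56**, 4045 (1997).
6. D. Bambusi, S. Graffi, Commun. Math. Phys. **219**, 465 (2001).
7. J. Liu, X. Yuan, Commun. Pure Appl. Math. **63**, 1145 (2010).
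8. P. Duclos, P. Šťovíček, M. Vittot, arXiv:physics/9712006.
9. M. Combescure, J. Stat. Phys. **59**, 679 (1990); J. M. McCaw, B. H. J. McKellar, arXiv:math-ph/0404006.
10. J. Bourgain, Ann. Math. **156**, 249 (2002).
11. Y. Shi, L. Wen, arXiv:2611.18320.
12. G. R. Morris, Bull. Austral. Math. Soc. **14**, 71 (1976); for impulsive equations, Y. Niu, X. Li, arXiv:1706.06460.
13. T. Geisel, G. Radons, J. Rubner, Phys. Rev. Lett. **57**, 2883 (1986).
14. A. Hassell, Ann. Math. **171**, 605 (2010); S. Gomes, A. Hassell, J. Eur. Math. Soc. **24**, 1769 (2022).
15. B. Helffer, D. Robert, Ann. Inst. H. Poincaré A **41**, 291 (1984); Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005).
16. M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999), Chs. 7–8; M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chs. 4, 11, 14.
17. V. Enss, K. Veselić, Ann. Inst. H. Poincaré A **39**, 159 (1983).
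18. K. Husimi, Prog. Theor. Phys. **9**, 381 (1953); H. Sambe, Phys. Rev. A **7**, 2203 (1973).
19. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
20. E. M. Harrell, Commun. Math. Phys. **75**, 239 (1980).
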